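\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\olR}{\overline{R}}
\newcommand{\olM}{\overline{M}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{Calabi flow on punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
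\maketitle

\begin{abstract}
We study the Calabi flow $\del_t g = (\Delta R)g$ on the complement $M$ of finitely many points in a compact Riemann surface. If the initial metric has asymptotically hyperbolic cusps, we show that the flow exists for all time and fixes the limiting curvature of each cusp. The flow extends by continuity to all initial data in the Mabuchi completion, and is smooth and complete at every positive time. It converges to the hyperbolic metric when $\chi(M)<0$, to the complete extremal metric (modulo automorphisms) when $M=\CC$, and to the flat cylinder (after rescaling) when $M=\CC^*$.
\end{abstract}

\section{Introduction}
Calabi \cite{Ca} proposed to find canonical K\"ahler metrics by minimizing the $L^2$ norm of the scalar curvature $R$, and he introduced a fourth order parabolic equation for this purpose. On a Riemann surface it takes the form
\begin{equation}
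\frac{\del\,}{\del t} g = (\Delta_g R)\, g,
\label{eq:CF}
\end{equation}
and is also known as the Robinson--Trautman equation. We are concerned with the open surface $M=\olM\setminus\{p_1,\ldots,p_\ell\}$, where $\olM$ is compact and connected and $\ell\geq 1$. The extremal metrics on $M$ with cusps at the punctures were classified by Chen \cite{Ch1}. Up to scaling and automorphisms, one has the hyperbolic metric if $\chi(M)<0$, a single metric of nonconstant curvature if $M=\CC$, and none if $M=\CC^*$. The problem is to decide whether the flow exists for all time and finds these metrics.

On closed surfaces, long-time existence and convergence are due to Chru\'sciel \cite{Chr}, with later proofs by Chen \cite{Ch2} and Struwe \cite{Str}. Recent preprints give long-time existence on compact K\"ahler surfaces \cite{KS} and a finite-time singularity in high dimension \cite{OA}. There is also a theory of weak solutions on compact manifolds \cite{St}, \cite{BDL}. On complete open manifolds of bounded geometry one has short-time existence \cite{BGIM}, but we know of no global result for large data, even on surfaces. The corresponding questions for the Ricci flow have been answered, for metrics with cusps by Ji, Mazzeo and Sesum \cite{JMS}, and for arbitrary initial metrics by Giesen and Topping \cite{GT}, \cite{To}. That work depends on the maximum principle, which (\ref{eq:CF}) lacks. Nor does the bound on $\int R^2\,dA$ which drives the closed case control a cusp: for $k>3$ the horn $dr^2+r^{2k}dy^2$, $0<r<1$, satisfies this bound, although it is incomplete and has unbounded curvature.

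We now fix the class of metrics. Write a holomorphic coordinate centered at $p_j$ as $e^{-2\pi(x+iy)}$, so that the end $E_j$ is $\{x\geq1,\ y\in\RR/\ZZ\}$, and fix a smooth conformal metric $h$ on $M$ with
\[
h = x^{-2}(dx^2+dy^2) \qquad \mbox{on each } E_j.
\]
If $\chi(M)<0$ we take $h$ to be the hyperbolic metric. Let $\calC^\infty_b$ be the space of functions which are bounded together with all their covariant derivatives with respect to $h$. We say that $g=\rho h$ has \emph{asymptotically hyperbolic cusps} if $\log\rho\in\calC^\infty_b$ and there are constants $a_j>0$ with
\begin{equation}
\int_1^\infty \sup_y|\rho-a_j|^2\,\frac{dx}{x}<\infty \qquad\mbox{on } E_j.
\label{eq:cusp}
\end{equation}
Then $R\to-2/a_j$ on $E_j$. Since $\log x$ is the distance along the cusp, decay like any power of the distance greater than $1/2$ is enough. A smooth solution $\rho(t)h$ of (\ref{eq:CF}) is called \emph{bounded} if $\log\rho(t)$ is bounded in $\calC^\infty_b$ on compact time intervals.

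\begin{theorem}
Let $g_0$ be a metric on $M$ with asymptotically hyperbolic cusps. Then (\ref{eq:CF}) has a unique bounded solution with $g(0)=g_0$, and this exists for all $t\geq0$. Each $g(t)$ has asymptotically hyperbolic cusps, with the same area and the same constants $a_j$ as $g_0$.
\label{th:global}
\end{theorem}

If $g(t)$ is a solution then so is $\lambda g(t/\lambda^2)$, so from now on all metrics have the same area $A$ as $h$. Call a positive measure $\mu$ of mass $A$ on $\olM$ \emph{admissible} if its Green potential lies in $L^2(\mu)$. The potentials of these measures form the completion of the space of K\"ahler potentials on $\olM$ in the Mabuchi distance, which we recall in \S 2. The area measure of any conformal metric $g\leq Ch$ is admissible. This includes all metrics quasi-isometric to $h$, and also the incomplete ones obtained by restricting a smooth metric on $\olM$.

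\begin{theorem}
The flow of Theorem~\ref{th:global} has a unique extension to all admissible initial measures $\mu$ which is continuous in the Mabuchi distance. For $t>0$ the extended flow is a smooth solution $g(t)$ of (\ref{eq:CF}) on $M$, each $g(t)$ is complete and has area $A$, and $dA_{g(t)}\to\mu$ weakly as $t\to0$.
\label{th:complete}
\end{theorem}

The long-time behaviour is determined by the topology of $M$.

\begin{theorem}
Let $g(t)$ be any of the solutions in Theorem~\ref{th:complete}, and let $t\to\infty$.
\begin{enumerate}
\item[(i)] If $\chi(M)<0$, then $g(t)$ converges to the hyperbolic metric in $\calC^\infty_{\mathrm{loc}}$.
\item[(ii)] If $M=\CC$, there are automorphisms $\Psi_t$ such that $\Psi_t^*g(t)$ converges in $\calC^\infty_{\mathrm{loc}}$ to the complete extremal metric (\ref{eq:extremal}).
\item[(iii)] If $M=\CC^*$, then $\int R^2\,dA\leq Ct^{-1/2}$ for $t\geq2$, and suitable constant multiples of $g(t)$ converge locally uniformly to $|dz/z|^2$.
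\end{enumerate}
\label{th:conv}
\end{theorem}

\begin{remark}
The convergence in (i) cannot be uniform in general, since the constants $a_j$ do not move. The uniqueness in Theorem~\ref{th:complete} is that of the continuous extension; we do not claim uniqueness among all smooth complete solutions.
\end{remark}

The main point is to use as a coordinate on each end the area $\tau$ lying beyond a given circle. For rotationally symmetric metrics this is the familiar momentum coordinate, which Sz\'ekelyhidi \cite{Sz} used for the Calabi flow on a ruled surface. We show that, without any symmetry, the circle average of the metric satisfies the one-dimensional equation up to a square integrable error. We then find an entropy, taken with respect to the infinite measure $d\tau/\tau$, which is almost monotone. This measure gives equal weight to all parts of the cusp, and a single inequality for this entropy leads to both long-time existence and completeness.

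The next section contains short-time existence and the energy identities. The reduction to one dimension and the entropy inequality are in \S 3. We prove Theorem~\ref{th:global} in \S 4, and Theorems~\ref{th:complete} and \ref{th:conv} in \S 5.

\section{Short-time existence}
Writing $g=\rho h$, equation (\ref{eq:CF}) becomes
\begin{equation}
\frac{\del\rho}{\del t}=\Delta_h R,\qquad R=\rho^{-1}(R_h-\Delta_h\log\rho).
\label{eq:rho}
\end{equation}
This is quasilinear with principal part $-\rho^{-2}\Delta_h^2\rho$. Quantities without a subscript refer to $g$. On an end, $\del f$ and $\Delta_ef$ are the Euclidean gradient and Laplacian in $(x,y)$, $\av f$ is the average of $f$ in $y$, and $\tilde f=f-\av f$.

\begin{proposition}
If $\log\rho_0\in\calC^\infty_b$, then (\ref{eq:rho}) has a unique bounded solution with initial value $\rho_0$ on a maximal interval $[0,T)$, and this depends smoothly on $\rho_0$. If $T<\infty$, then $\log\rho(t)$ is unbounded in $\calC^\infty_b$ on $[0,T)$.
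\label{pr:ste}
\end{proposition}
\begin{proof}
This is standard apart from the collapse of the ends. By \cite[Theorem A]{BGIM}, a uniformly strongly elliptic operator with coefficients in $\calC^\infty_b$ on a manifold of bounded geometry is sectorial on the little H\"older spaces. The same holds on $(M,h)$, with H\"older norms on each end computed on its universal cover. Indeed, the restriction of the operator to an end extends to a $\ZZ$-periodic operator on the hyperbolic plane, whose resolvent preserves periodic functions. Patching these resolvents with one for the compact part gives a parametrix with error $O(|\lambda|^{-1/4})$ in the spectral parameter $\lambda$.

Existence, uniqueness and smooth dependence in each H\"older space now follow from the general theory \cite[Chapter 8]{Lu}, as in \cite[Theorem B]{BGIM}. Interior Schauder estimates show that the interval of existence does not depend on the order of the space. Finally, if $T<\infty$ and $\log\rho$ stays bounded in $\calC^\infty_b$, then by (\ref{eq:rho}) it converges in this space as $t\to T$, and the solution can be continued.
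\end{proof}

To justify integration by parts we need potentials with bounded gradient. These were constructed in \cite{JMS} for the right hand side $R-\olR$, under a decay assumption. We use the following version.

\begin{lemma}
If $f\in\calC^\infty_b$ and $\int f\,dA_h=0$, then the Green potential $\phi$ of $f\,dA_h$ on $\olM$ satisfies $\Delta_h\phi=f$, and $\nabla\phi$ is bounded together with all its derivatives. Any other solution with bounded gradient differs from $\phi$ by a constant.
\label{le:pot}
\end{lemma}
\begin{proof}
On an end, $\Delta_e\phi=x^{-2}f$. There is no mass at the puncture, so $\av\phi_x\to0$, and hence $\av\phi_x=O(x^{-1})$. Subtracting its circle average from the logarithmic kernel leaves the exponentially decaying kernel
\begin{equation}
G(x,y)=\frac1{2\pi}\log\left|1-e^{-2\pi(|x|+iy)}\right|.
\label{eq:G}
\end{equation}
Thus $\tilde\phi$, and so also $\del\tilde\phi$, is $O(x^{-2})$. This bounds $|\nabla\phi|_h=x|\del\phi|$, and Schauder estimates give the rest. A function with bounded gradient is $O(\log x)$, while the circles have length $1/x$. We may therefore integrate by parts, which gives uniqueness.
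\end{proof}

The last remark justifies all integrations by parts over $M$ below. In particular a bounded solution has constant area, and its average scalar curvature is $\olR=4\pi\chi(M)/A$.

Let $\calB$ be the convex set of functions $\phi$ with bounded gradient such that $\rho=1+\Delta_h\phi$ is positive and $\log\rho\in\calC^\infty_b$, and let $\calH\subset\calB$ be the convex subset where (\ref{eq:cusp}) holds for some $a_j>0$. By Lemma~\ref{le:pot} we can write the flow as $\del_t\phi=R-\olR$ in $\calB$. Solve $\Delta_hf_0=R_h-\olR$, and define the K-energy and the Calabi energy by
\[
\calM(\phi)=\int_M\Big(\rho\log\rho+h(df_0,d\phi)-\frac{\olR}{2}|d\phi|_h^2\Big)\,dA_h,\qquad
\Ca(\phi)=\int_M(R-\olR)^2\,dA.
\]
Write $\calD\xi=\nabla^2\xi-\frac12(\Delta\xi)g$. Under a variation $\xi$ of $\phi$ we have the usual formul\ae
\begin{equation}
\begin{gathered}
\delta(dA)=\Delta\xi\,dA,\qquad \delta\calM=-\int_M\xi(R-\olR)\,dA,\\
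\delta R=-\Delta^2\xi-R\Delta\xi=g(\nabla R,\nabla\xi)-2\dv\dv\calD\xi.
\end{gathered}
\label{eq:var}
\end{equation}
Hence along a bounded solution, for any time-dependent weight $\psi\in\calC^\infty_b$,
\begin{equation}
\frac{d}{dt}\int_M\psi R^2\,dA=\int_M\big(\psi_t-g(\nabla\psi,\nabla R)\big)R^2\,dA-4\int_Mg\big(\calD(\psi R),\calD R\big)\,dA,
\label{eq:wCa}
\end{equation}
and
\begin{equation}
\frac{d}{dt}\calM=-\Ca,\qquad \frac{d}{dt}\Ca=-4\int_M|\calD R|^2\,dA.
\label{eq:mono}
\end{equation}

Next let $\calE\supset\calB$ be the set of (upper semicontinuous) potentials $\phi$ for which $\mu_\phi=(1+\Delta_h\phi)\,dA_h$ is an admissible measure on $\olM$. After subtracting the potential of a smooth metric on $\olM$, this is the finite energy class $\calE^2$. Darvas \cite[Theorems 2, 3 and 5]{Da} proves the following facts about the Mabuchi distance $d$. The space $(\calE,d)$ is complete, the potentials of smooth metrics on $\olM$ are dense in it, convergence in $d$ implies weak convergence of the measures $\mu_\phi$, and
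\begin{equation}
C^{-1}d(\phi,\phi')\leq I(\phi,\phi'):=\|\phi-\phi'\|_{L^2(\mu_\phi+\mu_{\phi'})}\leq C\,d(\phi,\phi').
\label{eq:Da}
\end{equation}

We draw three consequences from these. First, if $\phi$ is the potential of a smooth metric on $\olM$, then $(1-\delta)\phi\in\calH$ for $0<\delta<1$, so $\calH$ is dense in $\calE$. Second, subdividing a smooth path $\phi_\sigma$ in $\calB$ and applying (\ref{eq:Da}) to each piece gives
\begin{equation}
d(\phi_0,\phi_1)^2\leq C\calA,\qquad \calA=\int_0^1\!\!\int_M(\del_\sigma\phi_\sigma)^2\,d\mu_{\phi_\sigma}\,d\sigma.
\label{eq:path}
\end{equation}
In particular, along the flow,
\begin{equation}
d(\phi(t),\phi(0))\leq Ct\,\Ca(\phi(0))^{1/2}.
\label{eq:speed}
\end{equation}
Third, since $\int|d\phi|_h^2\,dA_h=\int\phi(1-\rho)\,dA_h$,
\begin{equation}
\int_M|d\phi|_h^2\,dA_h\leq C\,d(\phi,0),\qquad
\Big|\calM(\phi)-\int_M\rho\log\rho\,dA_h\Big|\leq C(1+d(\phi,0)).
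\label{eq:ent}
\end{equation}

Let us call $\phi\in\calB$, or its metric, \emph{$\Lambda$-controlled} if
\[
\int_M\rho\log\rho\,dA_h+\int_M|d\phi|_h^2\,dA_h+\int_MR^2\,dA\leq\Lambda.
\]
All three terms are nonnegative. By (\ref{eq:mono}), (\ref{eq:speed}) and (\ref{eq:ent}), a bounded solution on a finite interval $[0,T)$ is $\Lambda$-controlled for some $\Lambda$ independent of $t$.

\section{The area coordinate}
We begin with the estimates on compact sets, which are much as in the closed case \cite{Ch2}, \cite{Str}. Constants in this section depend only on $(M,h)$ and $\Lambda$ unless otherwise stated.

\begin{lemma}
The measures $dA$ and $|R|\,dA$ of $\Lambda$-controlled metrics are uniformly integrable with respect to $dA_h$, and $|\log\rho|\leq C_K$ on each compact set $K\subset M$.
\label{le:int}
\end{lemma}
\begin{proof}
For any Borel set $E$ and $N>1$,
\[
\int_EdA\leq N\int_EdA_h+\frac{\Lambda+A}{\log N},\qquad \Big(\int_E|R|\,dA\Big)^2\leq\Lambda\int_EdA.
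\]
This proves the first statement. By Lemma~\ref{le:pot}, $\log\rho=b+U$, where $b$ is constant and $U$ is the Green potential of $\nu=(R_h-R\rho)\,dA_h$. The measure $|\nu|$ has bounded mass, and has mass at most $1$ on all discs in $\olM$ of some fixed radius. As in Brezis and Merle \cite{BM}, Jensen's inequality applied to the logarithmic kernel then bounds $e^{4|U|}$ in $L^1(\olM)$. Some fixed compact subset of $M$ has $g$-area between $A/2$ and $A$, so $b$ is bounded. Hence $R\rho=(R\rho^{1/2})\rho^{1/2}$ is bounded in $L^{4/3}_{\mathrm{loc}}$, and elliptic estimates bound $\log\rho$ locally.
\end{proof}

\begin{lemma}
Let $\rho$ be a smooth solution of (\ref{eq:rho}) on $\Omega\times[t_1,t_2]$, where $\Omega$ is a coordinate chart. If $\|\log\rho\|_{L^\infty(\Omega)}+\|R\|_{L^2(\Omega)}\leq L$ at each time, then on $\Omega'\times[t_1+\delta,t_2]$, for $\Omega'\Subset\Omega$ and $\delta>0$, every derivative of $\rho$ is bounded in terms of its order, $L$, $\delta$, $\Omega'$ and $(\Omega,h)$.
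\label{le:reg}
\end{lemma}
\begin{proof}
After shrinking $\Omega$, elliptic estimates bound $\log\rho(t)$ in $H^2\subset\calC^{1/2}$. Set $N=\sum_{k=1}^5|\del^k\rho|^{1/k}$. Wherever $N$ is bounded, so is $\del_t\rho$. By interpolation the derivatives of order at most three are then H\"older continuous in space and time, and interior Schauder estimates bound all derivatives.

It thus suffices to bound $N$ times the parabolic distance to the parabolic boundary. Suppose this fails along a sequence of solutions. At a maximum point, dilate space by $N$ and time by $N^4$. We obtain solutions of (\ref{eq:rho}), for background metrics converging to a flat one, with $N\leq2$ on a backward unit cylinder and $N=1$ at its vertex. Their sixth derivatives are bounded near the vertex, while their spatial oscillation tends to zero by the $\calC^{1/2}$ bound. By interpolation $N\to0$ at the vertex, a contradiction.
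\end{proof}

Now fix an end and write $g=e^u(dx^2+dy^2)$. Define
\[
\Theta=\av{e^u},\qquad w=u-\log\Theta,\qquad \tau(x)=\int_x^\infty\Theta\,dx',
\]
so that $\av{e^w}=1$ and $\del_\tau=-\Theta^{-1}\del_x$. Since $\av\phi_x=x^{-1}-\tau$ and $\tau$ is decreasing, a $\Lambda$-controlled metric satisfies
\begin{equation}
\int_1^\infty\tau^2\,dx\leq C,\qquad \tau\leq Cx^{-1/2}.
\label{eq:tau}
\end{equation}
The next lemma shows that such a metric is nearly rotationally symmetric far out. A \emph{cell} is a set $[x,x+1]\times\RR/\ZZ$, and $\|\cdot\|$ without a subscript is the $L^2$ norm on a circle.

\begin{lemma}
There are constants $X$ and $C$ such that every $\Lambda$-controlled metric satisfies the following on $\{x\geq X\}$:
\begin{gather}
\iint\Theta^{-1}\big(w^2+|\del w|^2+|\del^2w|^2\big)\,dx\,dy\leq C,\qquad |w|+\|\del w\|\leq C\Theta^{1/2},
\label{eq:w}\\
\int\Theta_{\tau\tau}^2\,d\tau\leq C,\qquad |\Theta_\tau|\leq C\tau^{1/2},\qquad \Theta\leq C\tau^{3/2},
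\label{eq:Theta}\\
\av R=-\Theta_{\tau\tau}+r,\qquad\mbox{where}\quad\int r^2\,dx\leq C.
\label{eq:r}
\end{gather}
\label{le:cusp}
\end{lemma}
\begin{proof}
Choose $X\geq3$ so that $\int_{x\geq X-1}|R|\,dA\leq1$. Since $\Delta_eu=-Re^u$ and $\del u\to0$ at infinity, we have $|\av u_x|\leq1$ for $x\geq X-1$. As $\int e^{\av u}dx\leq A$, this also gives $e^{\av u}\leq C$.

Let $\zeta(x)$ be a cutoff which vanishes for $x\leq X-1$ and equals $1$ for $x\geq X$. The function $\zeta\tilde u$ is bounded and has zero circle averages, so with $G$ as in (\ref{eq:G}),
\begin{equation}
\zeta\tilde u=G*(f_1-\zeta Re^u),\qquad f_1=[\Delta_e,\zeta]\tilde u.
\label{eq:rep}
\end{equation}
Here $f_1$ is supported in one cell, and is bounded in $L^2$ by Lemma~\ref{le:int} and elliptic estimates. Jensen's inequality gives $\int_Qe^{4|\tilde u|}\leq C$ on every cell $Q$ in $\{x\geq X-1\}$. As before $\|Re^u\|_{L^{4/3}(Q)}\leq C$, and (\ref{eq:rep}) now yields $|\tilde u|\leq C$. Thus $e^u$, $e^{\av u}$ and $\Theta$ are comparable, and
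\[
\iint e^{-\av u}(\Delta_eu)^2\,dx\,dy\leq C\int_MR^2\,dA\leq C.
\]

The weight $e^{-\av u/2}$ changes by at most a factor $e^{|x-x'|/2}$ between $x$ and $x'$, and $e^{|x|/2}G$ is integrable. Young's inequality applied to (\ref{eq:rep}) therefore bounds $\iint\Theta^{-1}\tilde u^2$. The elliptic, Sobolev and trace estimates on cells then give (\ref{eq:w}) with $\tilde u$ in place of $w$. Now $w=\tilde u-b$, where $b=\log\av{e^{\tilde u}}$ satisfies
\[
|b|\leq C\|\tilde u\|,\qquad |b_x|\leq C\|\del\tilde u\|,\qquad |b_{xx}|\leq C\big(\|\del^2\tilde u\|+\|\del\tilde u\|^2\big).
\]
This proves (\ref{eq:w}).

Next, $\Theta_\tau=-(\log\Theta)_x$ and $\Theta_{\tau\tau}=\Theta^{-1}(\log\Theta)_{xx}$, with $\log\Theta=\av u+b$. Hence
\[
\int\Theta_{\tau\tau}^2\,d\tau=\int\Theta^{-1}\big(\av{\Delta_eu}+b_{xx}\big)^2\,dx\leq C.
\]
Both $\Theta$ and $\Theta_\tau$ tend to zero with $\tau$, so (\ref{eq:Theta}) follows.

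Finally, $R=-e^{-w}(\Theta_{\tau\tau}+\Theta^{-1}\Delta_ew)$. From $\av{e^w}=1$ we get $\av{e^w(\Delta_ew+|\del w|^2)}=0$, and so
\[
r=-\Theta_{\tau\tau}\av{e^w+e^{-w}-2}+\Theta^{-1}\av{(e^w-e^{-w})\Delta_ew+e^w|\del w|^2}.
\]
Both terms are quadratic in $w$. By (\ref{eq:w}),
\[
|r|\leq C\Theta|\Theta_{\tau\tau}|+C\Theta^{-1/2}\big(\|\del^2w\|+\|\del w\|\big),
\]
which is bounded in $L^2(dx)$.
\end{proof}

We now pass to the variables
\[
s=-\log\tau,\qquad \theta=\Theta/\tau^2,\qquad\mbox{so that}\quad ds=(\Theta/\tau)\,dx=\theta\tau\,dx.
\]
The exact cusp $ah$ has $\theta\equiv1/a$. By Lemma~\ref{le:int} there is an $s_0\geq0$ such that $\{s\geq s_0\}\subset\{x\geq X\}$ for every $\Lambda$-controlled metric. By (\ref{eq:tau}) the region $s_0\leq s\leq s_0+1$ lies in a fixed compact set, so $\theta$ is bounded below there, and it is bounded in $H^2(ds)$ there by (\ref{eq:Theta}). Note also that $\int_{s_0}^\infty r^2\,ds\leq C$.

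Consider a bounded solution. Averaging $\del_te^u=\Delta_eR$ and integrating in from infinity gives
\begin{equation}
\del_t\tau=-\av R_x
\label{eq:taut}
\end{equation}
at fixed $x$. The inverse function $x(\tau,t)$ therefore satisfies $x_t=\av R_\tau$ and $x_\tau=-1/\Theta$, whence $\del_t(1/\Theta)=-\av R_{\tau\tau}$ at fixed $\tau$. Since $\tau^2\del_\tau^2=\del_s^2+\del_s$ and $\Theta_{\tau\tau}=(\del_s-1)(\del_s-2)\theta$, this reads
\begin{equation}
\frac{\del\,}{\del t}\Big(\frac1\theta\Big)=\del_s(\del_s+1)\big((\del_s-1)(\del_s-2)\theta-r\big)
\label{eq:1d}
\end{equation}
at fixed $s$. For a bounded solution, $\theta$, $1/\theta$ and their derivatives are bounded on compact time intervals, so the integrals below converge. The constants will not depend on these bounds.

Fix a cutoff $0\leq\zeta(s)\leq1$ which vanishes for $s\leq s_0$ and equals $1$ for $s\geq s_0+1$.

\begin{proposition}
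Let $g(t)$ be a bounded solution which is $\Lambda$-controlled on some time interval. For $c\geq0$ and $0<\e\leq1$ set $m=\zeta^2e^{-\e s}$ and $q=m^{1/2}(\theta-c)$. Then on this interval
\begin{equation}
\frac{d}{dt}\int m\Big(\log\theta+\frac c\theta\Big)\,ds+\frac12\int\Big(q_{ss}^2+q_s^2+\frac\e2q^2\Big)\,ds\leq C,
\label{eq:main}
\end{equation}
where $C$ depends on $\Lambda$ and $c$ but not on $\e$.
\label{pr:main}
\end{proposition}
\begin{proof}
Put $v=\theta-c$ and $\beta=\e/2$. Since $\del_t(\log\theta+c/\theta)=-v\,\del_t(1/\theta)$, and $\theta$ may be replaced by $v$ on the right of (\ref{eq:1d}), the first term in (\ref{eq:main}) equals
\[
-\int\del_s(\del_s-1)(mv)\cdot\big((\del_s-1)(\del_s-2)v-r\big)\,ds.
\]
For $s\geq s_0+1$ this integrand is $P_1q\cdot(P_2q-e^{-\beta s}r)$, where
\[
P_1=(\del_s-\beta)(\del_s-\beta-1),\qquad P_2=(\del_s+\beta-1)(\del_s+\beta-2).
\]
On $[s_0,s_0+1]$ both expressions have bounded integral.

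Regard $q$ as an element of $H^2(\RR)$. By Plancherel's theorem, $\int P_1q\,P_2q\,ds$ is the quadratic form with multiplier $\mathrm{Re}\,p(\beta+ik)$, $k\in\RR$, where $p(z)=z(z+1)(z-1)(z-2)$. For $0<\beta\leq1/2$,
\[
\mathrm{Re}\,p(\beta+ik)=k^4+(1+6\beta-6\beta^2)k^2+\beta(1-\beta^2)(2-\beta)\geq k^4+k^2+\beta.
\]
On the other hand, $\int(P_1q)^2\,ds$ has multiplier
\[
(k^2+\beta^2)\big(k^2+(1+\beta)^2\big)\leq C(k^4+k^2+\beta).
\]
The term containing $r$ is therefore at most $\frac12\int(q_{ss}^2+q_s^2+\beta q^2)\,ds+C\int_{s_0}^\infty r^2\,ds$, and (\ref{eq:main}) follows.
\end{proof}

\section{Long-time existence}
We now prove Theorem~\ref{th:global}. Suppose that the bounded solution starting at $g_0$ exists on $[0,T)$ with $T<\infty$. We must bound $\log\rho$ in $\calC^\infty_b$ on this interval. In this section constants may depend on $g_0$ and $T$. The solution is $\Lambda$-controlled, so Lemmas~\ref{le:int} and \ref{le:reg} give the required bounds on every compact subset of $M$. It remains to treat an end $E_j$.

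We first apply Proposition~\ref{pr:main} with $c=1/a_j$. Note that
\begin{equation}
\theta=\frac{\av\rho}{(x\tau)^2},\qquad x\tau=\int_0^\infty\av\rho(xe^\sigma)\,e^{-\sigma}\,d\sigma,\qquad \Big(\frac1\tau\Big)_x=\theta.
\label{eq:convert}
\end{equation}
By the first two of these and (\ref{eq:cusp}), $\theta-c\in L^2(ds)$ at $t=0$. Hence the nonnegative function $\eta=\log(\theta/c)+c/\theta-1$ is integrable at $t=0$. Integrating (\ref{eq:main}) in time and letting $\e\to0$, we obtain
\begin{equation}
\sup_{t<T}\int_{s_0}^\infty\eta\,ds+\int_0^T\!\!\int_{s_0}^\infty(\theta_s^2+\theta_{ss}^2)\,ds\,dt\leq C.
\label{eq:eta}
\end{equation}
In particular the set where $\theta\geq2c$ has bounded measure, so every point is a bounded distance from one where $\theta<2c$. Therefore
\begin{equation}
\alpha(t):=1+\sup_{s\geq s_0}(\theta^2+\theta_s^2)\qquad\mbox{satisfies}\qquad\int_0^T\alpha\,dt\leq C.
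\label{eq:alpha}
\end{equation}
This allows us to bound the Calabi energy per unit area in the cusp.

\begin{lemma}
There are constants $\delta_0,C>0$ such that $\int_{\tau\leq\delta}R^2\,dA\leq C\delta$ for all $\delta\leq\delta_0$ and $t<T$.
\label{le:local}
\end{lemma}
\begin{proof}
Set $\gamma=\Theta/\tau$, so that $\gamma^2=\theta\Theta\leq C\tau$. By (\ref{eq:tau}) and (\ref{eq:Theta}) we can fix $X_1$ so that $s\geq s_0$ and $|\Theta_\tau|+2\gamma\leq1$ on $\{x\geq X_1\}$ for all $t<T$. For $0<\delta\leq1$ let
\[
\kappa(\tau)=\frac{\delta}{\delta^2+\tau^2},\qquad \omega=\kappa\Theta.
\]
Then $\tau|\kappa'|\leq2\kappa$ and $\tau^2|\kappa''|\leq6\kappa$. On $\{x\geq X_1\}$ we have $|\omega_x|\leq\omega$, and each of $\omega$, $\Theta$, $\tau$, $\theta$ varies by a bounded factor on a cell.

We apply (\ref{eq:wCa}) with $\psi$ equal to $\kappa(\tau)$ times a fixed cutoff which is supported in $E_j$ and equals $1$ for $x\geq X_1$. Any fixed compact region contributes terms which are bounded independently of $\delta$. Unmarked integrals are now over $\{x\geq X_1\}$ with respect to $dx\,dy$; there $\psi\,dA$ is comparable to $\omega\,dx\,dy$. Put
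\[
E=\int\omega R^2,\qquad J=\int\omega|\calD R|_g^2.
\]
Let $Z=(Z^1,Z^2)=e^{-u}\del R$ be the components of $\nabla R$, and let
\[
Z_0=\av{e^wZ^1}=\av R_x/\Theta,\qquad Z^\perp=Z-(Z_0,0).
\]
Since $\av{e^wZ^\perp}=0$, we have $\|Z^\perp\|\leq C\|Z_y\|$. For fixed $t$ and $\delta$ we also have $\omega=O(x^{-2})$, $Z=O(x)$ and $\del Z=O(1)$, so there are no boundary terms at infinity below.

We first claim that
\begin{equation}
\int\omega\big(|\del Z|^2+|Z^\perp|^2\big)\leq C(1+J).
\label{eq:Korn}
\end{equation}
Indeed,
\[
2|\calD R|_g^2=(Z^1_x-Z^2_y)^2+(Z^1_y+Z^2_x)^2=|\del Z|^2-2\det\del Z,
\]
and integration by parts and Wirtinger's inequality give
\[
\int\omega\det\del Z\leq C-\int\omega_x\tilde Z^1Z^2_y\leq C+\frac1{4\pi}\int\omega|\del Z|^2.
\]

Next, $\nabla\psi=-\kappa'e^{-w}\del_x$ on $\{x\geq X_1\}$. Together with (\ref{eq:taut}) this gives
\begin{gather*}
\psi_t-g(\nabla\psi,\nabla R)=\kappa'\Theta(Z^1-Z_0),\\
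|\nabla\psi|_g|\nabla R|_g\leq2\kappa\gamma|Z|,\qquad |\calD\psi|_g\leq C\kappa\big(\theta+\tau^{-1}|\del w|\big).
\end{gather*}
Hence (\ref{eq:wCa}) and the Cauchy--Schwarz inequality yield, for some $c_1>0$,
\[
\frac d{dt}\int_M\psi R^2\,dA\leq C-2c_1J+C\int\omega\Big(\gamma|Z^\perp|R^2+\tau^{-2}|\del w|^2R^2+\theta^2R^2+\gamma^2|Z|^2\Big).
\]
For any $\e>0$ we have $\gamma|Z^\perp|R^2\leq\e|Z^\perp|^2+C_\e\theta\Theta R^4$. On a cell $Q$ we know that $\Theta\|R\|_{L^2(Q)}^2\leq C$, and that $\|\del w\|_{L^4(Q)}^2\leq C\Theta$ by (\ref{eq:w}). The inequality $\|R\|_{L^4}^4\leq C\|R\|_{L^2}^2\|R\|_{H^1}^2$ thus gives
\[
\int_Q\big(\theta\Theta R^4+\tau^{-2}|\del w|^2R^2\big)\leq C\int_Q\theta\big(R^2+|\del R|^2\big)\leq C\int_Q\big(\theta R^2+\gamma^2|Z|^2\big).
\]
Summing over cells and using (\ref{eq:Korn}), we arrive at
\begin{equation}
\frac d{dt}\int_M\psi R^2\,dA\leq C-c_1J+C\alpha E+C\int\omega\gamma^2\big(|Z^\perp|^2+Z_0^2\big).
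\label{eq:almost}
\end{equation}

Since $\gamma\to0$ uniformly as $x\to\infty$, (\ref{eq:Korn}) shows that $\int\omega\gamma^2|Z^\perp|^2\leq\e J+C_\e$. In the remaining term we integrate by parts:
\[
K:=\int\omega\gamma^2Z_0^2=\int\omega\theta Z_0\av R_x\leq C+\int|\av R|\big(\omega\theta|\del_xZ_0|+|(\omega\theta)_x||Z_0|\big).
\]
As $\omega\theta=\theta^2\tau^2\kappa$ and $\del_x=\gamma\del_s$, we have $|(\omega\theta)_x|\leq C\omega\gamma(\theta+|\theta_s|)$. As $\av{e^ww_x}=0$, we also have
\[
|\del_xZ_0|=\big|\av{e^wZ^1_x}+\av{e^ww_x(Z^1-Z_0)}\big|\leq C\big(\|\del Z\|+\|Z^\perp\|\big).
\]
It follows that
\[
K\leq C+C(\alpha E)^{1/2}\big((1+J)^{1/2}+K^{1/2}\big),
\]
and so $K\leq\e J+C_\e(1+\alpha E)$. Choosing $\e$ small, (\ref{eq:almost}) becomes
\[
\frac d{dt}\int_M\psi R^2\,dA\leq C\alpha\Big(1+\int_M\psi R^2\,dA\Big).
\]
At $t=0$ the integral is bounded independently of $\delta$, because $R$ is bounded and $\int_0^\infty\kappa\,d\tau=\pi/2$. By (\ref{eq:alpha}) and Gronwall's inequality it remains so for $t<T$. Since $\kappa\geq1/(2\delta)$ where $\tau\leq\delta$, the lemma follows, with $\delta_0=\inf_t\tau(X_1,t)>0$.
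\end{proof}

By Lemma~\ref{le:local} and (\ref{eq:r}), for $\delta\leq\delta_0$,
\[
\int_0^\delta\Theta_{\tau\tau}^2\,d\tau\leq C\int_{\tau\leq\delta}R^2\,dA+2\delta\int_{s_0}^\infty r^2\,ds\leq C\delta.
\]
Thus $|\Theta_\tau|\leq C\tau$ and $\Theta\leq C\tau^2$, or in other words $\theta+|\theta_s|\leq C$. This also gives a positive lower bound for $\theta$, since by (\ref{eq:eta})
\[
\int_0^1\frac{d\sigma}{\theta(s)+C\sigma}\leq\int_s^{s+1}\frac{ds'}{\theta}\leq C\Big(1+\int_{s_0}^\infty\eta\,ds'\Big)\leq C.
\]
The last identity in (\ref{eq:convert}) now shows that $x\tau$ is bounded above and below, and hence so is $\rho=e^w\theta(x\tau)^2$.

Lemma~\ref{le:local} therefore says that $\int_{x\geq x_1/2}R^2\,dA_h\leq C/x_1$ for large $x_1$. In the universal cover of the end, the boxes $\{x_1/2<x<2x_1,\ |y-y_1|<x_1\}$ are all isometric with respect to $h$, and each covers its image at most $3x_1$ times. So $R$ is bounded in $L^2$ on these boxes, and Lemma~\ref{le:reg} bounds $\log\rho$ in $\calC^\infty_b$ on $[T/2,T)$. By Proposition~\ref{pr:ste}, the solution exists for all time.

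Finally, (\ref{eq:eta}) and the bounds on $\theta$ give $\theta-c\in L^2(dx/x)$ at each time. By (\ref{eq:convert}),
\[
\frac1{x\tau}-c=\frac1x\int_1^x(\theta-c)\,dx'+O(x^{-1}),
\]
which also lies in $L^2(dx/x)$, and hence so does $\av\rho-a_j$. Since $\tilde\rho=O(x^{-1})$, condition (\ref{eq:cusp}) holds for $g(t)$. This proves Theorem~\ref{th:global}. \hfill$\Box$

\section{Completeness and convergence}
Theorem~\ref{th:global} defines a semigroup $S_t$ on $\calH$. To extend it we use the observation of Calabi and Chen \cite{CC} that the flow shortens paths. Running the flow for different times along a path, as in \cite{DS}, gives a smoothing estimate as well.

\begin{lemma}
For $\phi,\phi'\in\calH$ and $t>0$,
\[
d(S_t\phi,S_t\phi')\leq C\,d(\phi,\phi'),\qquad \calM(S_t\phi)\leq C\,d(\phi,0)^2/t,
\]
where $C$ is independent of $\phi$, $\phi'$ and $t$.
\label{le:lip}
\end{lemma}
\begin{proof}
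Let $\phi_\sigma=(1-\sigma)\phi'+\sigma\phi$. For a function $\lambda(\sigma)\geq0$, let $\calA(t)$ be the action (\ref{eq:path}) of the path $\sigma\mapsto S_{\lambda(\sigma)t}\phi_\sigma$, and let $\xi$ be the $\sigma$-derivative of this path. Clearly $\calA(0)\leq I(\phi,\phi')^2$. By (\ref{eq:var}),
\[
\del_t\xi=\lambda'(R-\olR)+\lambda\big(g(\nabla R,\nabla\xi)-2\dv\dv\calD\xi\big),\qquad \del_t\,dA=\lambda\Delta R\,dA,
\]
and so
\[
\frac12\frac{\del\,}{\del t}\int_M\xi^2\,dA=-\lambda'\,\del_\sigma\calM-2\lambda\int_M|\calD\xi|^2\,dA.
\]
If $\lambda\equiv1$, then $\calA$ is nonincreasing, and the first estimate follows from (\ref{eq:path}) and (\ref{eq:Da}). If $\lambda=\sigma$ and $\phi'=0$, then $\calA'(t)\leq-2\calM(S_t\phi)$, because $\calM(0)=0$. Since $\calM(S_t\phi)$ is nonincreasing, $2t\calM(S_t\phi)\leq\calA(0)$.
\end{proof}

\begin{proposition}
Let $\phi_n\in\calH$ be bounded with respect to $d$, and let $g_n(t)$ be the corresponding solutions. Then a subsequence converges in $\calC^\infty_{\mathrm{loc}}(M\times(0,\infty))$ to a solution $g(t)$ of (\ref{eq:CF}). For every $t>0$, the metric $g(t)$ is complete and has area $A$.
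\label{pr:cpt}
\end{proposition}
\begin{proof}
By Lemma~\ref{le:lip}, and (\ref{eq:speed}) applied to the flow starting at $h$,
\begin{equation}
d(S_t\phi_n,0)\leq C(1+t),\qquad \calM(S_t\phi_n)\leq C/t.
\label{eq:unif}
\end{equation}
By (\ref{eq:mono}), $\frac t2\Ca(S_t\phi_n)\leq\calM(S_{t/2}\phi_n)-\calM(S_t\phi_n)$. Together with (\ref{eq:ent}), this shows that on each compact subinterval of $(0,\infty)$ all the $g_n(t)$ are $\Lambda$-controlled, with $\Lambda$ independent of $n$. Lemmas~\ref{le:int} and \ref{le:reg} provide the convergent subsequence, and by (\ref{eq:tau}) no area is lost.

To prove completeness, fix $t>0$ and an end. Apply Proposition~\ref{pr:main} to $g_n$ on $[t/2,t]$, now with $c=0$. Note that $\int m\,ds$ is comparable to $1/\e$, and set
\[
Y=\int m\log\theta_n\,ds\Big/\int m\,ds.
\]
Jensen's inequality gives $\int q^2\,ds\geq e^{2Y}\int m\,ds$, so $Y'\leq-\frac\e4e^{2Y}+C\e$. Equivalently, $(e^{-2Y})'\geq\frac\e2-2C\e\,e^{-2Y}$. Whatever the value of $Y(t/2)$, this forces
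\begin{equation}
e^{2Y(t)}\leq C/\e,
\label{eq:Y}
\end{equation}
with $C$ independent of $n$ and $\e$.

We wish to pass to the limit in this estimate. By (\ref{eq:tau}), $\tau_n\to\tau$, and hence $\theta_n\to\theta$ locally uniformly in $s$. Moreover $\log\theta_n\geq-s-e^{-s}/\theta_n$ and $\int e^{-s}\theta_n^{-1}\,ds=\int\tau_n^2\,dx\leq C$, so
\[
\int_S^\infty m\log\theta_n\,ds\geq-\int_S^\infty se^{-\e s}\,ds-Ce^{-\e S}.
\]
The right side is independent of $n$ and tends to zero as $S\to\infty$. Thus (\ref{eq:Y}) gives
\[
\limsup_{S\to\infty}\int_{s_0}^Sm\log\theta\,ds\leq\frac12\log(C/\e)\int m\,ds.
\]
Applying Jensen's inequality on $[s_0,S]$ and letting $S\to\infty$, we find
\[
\int_{s\geq s_0}\Theta^{1/2}\,dx=\int_{s_0}^\infty\theta^{-1/2}\,ds\geq(\e/C)^{1/4}\int m\,ds\geq C^{-1}\e^{-3/4}.
\]
Since $\e$ is arbitrary, the left side is infinite. The bound on $w$ in (\ref{eq:w}) passes to the limit, so $g(t)\geq C^{-1}\Theta\,dx^2$ on $\{x\geq X\}$. Hence $g(t)$ is complete.
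\end{proof}

Theorem~\ref{th:complete} now follows quickly. Since $\calH$ is dense and $\calE$ is complete, Lemma~\ref{le:lip} shows that each $S_t$ has a unique continuous extension to $\calE$. It commutes with adding constants, and so acts on admissible measures. By (\ref{eq:speed}) and approximation, $S_t\phi\to\phi$ as $t\to0$, so the measures converge weakly. Given $\phi\in\calE$, choose $\phi_n\in\calH$ converging to it. Any limit furnished by Proposition~\ref{pr:cpt} has area measure $\mu_{S_t\phi}$. Hence the whole sequence $g_n(t)$ converges, and its limit $g(t)$ has the stated properties. \hfill$\Box$

\medskip

We keep this notation for the proof of Theorem~\ref{th:conv}. First we identify the complete conformal metrics of area $A$ with $\calD R=0$, cf.\ \cite{Ch1}. For such a metric the rotation of $\nabla R$ by a right angle is a Killing field, and by completeness it generates a group of automorphisms of $M$.

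If $\chi(M)<0$, this group is trivial. Then $R$ is constant and the metric is $h$; we set $g_*=h$ in this case.

If $M=\CC$, then $R$ cannot be constant, since the area is finite. For the same reason the group consists of rotations about a point. In cylindrical coordinates about that point the metric is $\Theta(dx^2+dy^2)$, and $\calD R=0$ says that $R=-\Theta_{\tau\tau}$ is an affine function of $\tau\in(0,A)$. Smoothness at the center means that $\Theta(A)=0$ and $\Theta_\tau(A)=-4\pi$, and completeness means that $\Theta(0)=\Theta_\tau(0)=0$. Thus
\begin{equation}
\Theta=4\pi A^{-2}\tau^2(A-\tau).
\label{eq:extremal}
\end{equation}
This determines a smooth metric $g_*$ on $\CC$, uniquely up to automorphisms. By (\ref{eq:convert}) it has an asymptotically hyperbolic cusp, with $\rho=A/4\pi+O(x^{-1}\log x)$.

In both cases $g_*$ has a potential $\phi_*\in\calH$, and the solution starting at $g_*$ is $\Phi_t^*g_*$, where $\Phi_t$ is the flow of $\nabla R_{g_*}$. This is the identity if $\chi(M)<0$ and a group of dilations if $M=\CC$. The metric $(\Phi_t)_*g_n(t)$ has the potential
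\[
\phi_{n,t}=\phi_*+(S_t\phi_n-S_t\phi_*)\circ\Phi_t^{-1}\in\calH.
\]
By Lemma~\ref{le:lip}, $I(\phi_{n,t},\phi_*)=I(S_t\phi_n,S_t\phi_*)$ is bounded independently of $n$ and $t$.

Now let $t_k\to\infty$, and consider the solutions $\hat g_k(t)=(\Phi_{t_k-1})_*g(t_k-1+t)$. Each is a limit in $\calC^\infty_{\mathrm{loc}}$ of the solutions starting at $\phi_{n,t_k-1}$. By Proposition~\ref{pr:cpt} and a diagonal argument, a subsequence of the $\hat g_k$ converges to a solution $\hat g(t)$ which is complete and has area $A$. On the other hand, (\ref{eq:mono}) and Fatou's lemma give
\[
\int_1^\infty\!\!\int_M|\calD R|^2\,dA\,dt\leq\frac14\sup_n\Ca(S_1\phi_n)<\infty
\]
along $g(t)$, so $\calD R\equiv0$ for $\hat g$. Thus $\hat g(1)$ agrees with $g_*$ up to an automorphism. Since the sequence $t_k$ was arbitrary, this proves (i) and (ii).

Finally let $M=\CC^*$, so that $\olR=0$. The definition of $\calM$, together with (\ref{eq:ent}) and (\ref{eq:unif}), gives
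\[
\calM(S_t\phi_n)\geq-C\Big(\int_M|dS_t\phi_n|_h^2\,dA_h\Big)^{1/2}\geq-C(1+t)^{1/2}.
\]
By (\ref{eq:mono}), $(t-1)\Ca(S_t\phi_n)\leq\calM(S_1\phi_n)-\calM(S_t\phi_n)$, and so $\Ca(S_t\phi_n)\leq Ct^{-1/2}$ for $t\geq2$.

Write $g_n(t)=e^u|dz/z|^2$. By Lemma~\ref{le:pot}, $u=b+U$, where $b$ is constant and $U$ is the Green potential of $-R\,dA$, a measure of total variation at most $Ct^{-1/4}$. For large $t$ we argue as in Lemma~\ref{le:int}: the function $e^{4|U|}$ is bounded in $L^1(\olM)$, the area bounds $b$ from above, and hence $Re^u=O(t^{-1/4})$ in $L^{4/3}_{\mathrm{loc}}$. Since also $U=O(t^{-1/4})$ in $L^1$, the oscillation of $u$ on each compact set is $O(t^{-1/4})$. These estimates are uniform in $n$, so they hold for $g(t)$, and this proves (iii). \hfill$\Box$

\end{document}
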